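# Isometries of quadratic spaces over global fields and over function fields of $p$-adic curves

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a field, possibly of characteristic 2. By a *quadratic space* we mean a finite-dimensional $k$-vector space with a quadratic form $q$ whose polar form is non-degenerate. The following question goes back to Milnor [M 69].

**Question.** Given an irreducible polynomial $f\in k[X]$, for which $q$ does $O(q)$ contain an element with minimal polynomial $f$?

Leaving aside $X\pm1$, we may assume that $f$ is monic of even degree $2d$, that $f(X)=X^{2d}f(X^{-1})$, and that $\dim q=2dm$ with $m\ge1$. These assumptions are in force throughout. An isometry with minimal polynomial $f$ turns the space into the $k[X]$-module $M=[k[X]/(f)]^m$. Over an extension $k'$ of $k$, where $f$ may factor, an isometry *with module $M$* means one whose module is $M\otimes_kk'$.

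Milnor settled the case of local fields. For global fields of characteristic $\neq2$, Bayer-Fluckiger proved that the Hasse principle holds [B 15, th. 9.1 and 10.1]; for $m=1$, see also [PR 10]. Later work describes the obstruction for reducible polynomials and for maximal tori over the same fields ([BLP 18], [B 20]). We first remove the restriction on the characteristic (see th. 2.1).

**Theorem A.** *Over any global field, $q$ has an isometry with minimal polynomial $f$ if and only if it has an isometry with module $M$ over every completion.*

Most of the paper concerns the function field $F$ of a curve over a $p$-adic field, with $p$ odd. Over such a field the Hasse–Minkowski theorem holds in dimension $\ge 3$ [CPS 12], so one may hope to extend Theorem A. Put $K=F[X]/(f)$ and write $K=E(\sqrt\theta)$, where $E$ is the field fixed by $X\mapsto X^{-1}$. Let $c(q)$ be the Brauer class of the Clifford algebra of $q$. The following conditions are necessary for an isometry with minimal polynomial $f$ to exist.

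- **(L)** $q$ has an isometry with module $M$ over $F_v$, for every discrete valuation $v$ of $F$.
- **(D)** $\det q=(f(1)f(-1))^m$ in $F^*/F^{*2}$.
- **(C)** $c(q)=\mathrm{cor}_{E/F}(\theta,b)$ for some $b\in E^*$.

Condition (D) is listed separately because a non-square of $F$ may be a square in every $F_v$. Our main result determines exactly the degrees and multiplicities for which these conditions suffice (see th. 5.1, 6.1 and 7.1).

**Theorem B.** *Let $F$ be the function field of any curve over a $p$-adic field, $p$ odd, and fix $d,m\ge1$.*

(a) *Conditions* (L) *and* (D) *are sufficient for all $f$ and $q$ if and only if $d\le2$.*

(b) *Conditions* (L), (D) *and* (C) *are sufficient for all $f$ and $q$ if and only if $d\le2$ or $m\ge3$.*

Thus the Hasse principle, with the determinant prescribed, extends to $F$ in degrees 2 and 4. It fails in every higher even degree, already over $\mathbf Q_p(x)$. For $m\ge3$ the Clifford invariant accounts for the whole failure.

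We also show that (L) and (D) suffice for all $d$ and $m$ when $f$ has *good reduction*, meaning that its splitting field is unramified over some regular projective model of $F$. This applies to the factors of $X^n-1$ with $n$ prime to $p$. We do not treat $p=2$, and we give no complete criterion when $d\ge3$ and $m\le2$.

The proofs use the field patching of Harbater, Hartmann and Krashen. The counterexamples start from a reducible algebra of the kind used in [PR 10, Example 7.5]. They are detected by residues, as are the counterexamples for tori in [CPS 16].

Section 1 translates the question into hermitian forms, and §2 treats global fields. Sections 3 and 4 contain the local tools and the patching argument. The positive results over $F$ are proved in §5 and §6, and the negative ones in §7.

## §1. Hermitian forms and transfer

Let $K=k[X]/(f)$, with the involution $X\mapsto X^{-1}$ and fixed field $E$. The extension $K/E$ is separable quadratic. Fix a non-zero linear form $\ell:E\to k$. Hermitian forms are always non-degenerate and defined on free modules. For a hermitian form $h$ over $K$, or over a scalar extension of $K$, put
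$$\varphi_h(x)=h(x,x),\qquad q_h=\ell\circ\varphi_h .$$
We say that $h$ *realizes* $q$ if $q_h\simeq q$. In characteristic $\ne2$ the next statement is due to Milnor [M 69, §1].

**Proposition 1.1.** *A quadratic space over an extension $k'$ of $k$ has an isometry with module $M$ if and only if it is realized by a hermitian form of rank $m$ over $K\otimes k'$.*

**Proof.** Multiplication by $X$ is such an isometry of $q_h$. Conversely, let $t$ be an isometry of $(V,q)$ with module $M$. The polar form $b$ satisfies $b(zx,y)=b(x,\bar zy)$ for $z\in K\otimes k'$. Hence $b=\ell\circ\mathrm{Tr}_{K/E}\circ h$ for a unique hermitian form $h$. The form $q-q_h$ has zero polar form, so it is additive. It is also $t$-invariant, so it vanishes on $(t-1)V=V$. ∎

In characteristic 2, "discriminant" means Arf invariant.

**Lemma 1.2.** *The discriminant of $q_h$ is the same for all $h$ of a given rank.*

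**Proof.** Over a separable closure, $K$ acquires an idempotent $e$ with $e+\bar e=1$. The subspace $eV$ is maximal totally isotropic for every $q_h$ on $V$. The discriminant describes the Galois action on the two families of such subspaces. An automorphism $\sigma$ exchanges them exactly when $eV\cap\sigma(e)V$ has odd codimension in $eV$, and this does not involve $h$. ∎

Outside §2, the ground fields in the rest of the paper are infinite and of characteristic $\ne2$. There we allow any étale algebra $E$ of degree $d$, with $K=E[\sqrt\theta]$, $\theta\in E^*$, and $\ell=\mathrm{Tr}_{E/k}$. We call $K$ an *algebra with involution*. Its *factors* correspond to the field factors of $E$, and a factor is *split* if $\theta$ is a square in it. As $k$ is infinite, $K$ has a *skew generator*, that is, an element $s$ with $\bar s=-s$ and $K=k[s]$.

Write $\langle\langle a\rangle\rangle=\langle1,-a\rangle$, and use the same brackets for products of such forms. If $h=\langle a_1,\dots,a_m\rangle$, then $\varphi_h=\langle\langle\theta\rangle\rangle\otimes\langle a_1,\dots,a_m\rangle$, and $\varphi_h$ determines $h$ [Sch 85, Ch. 10, §1]. Transfers preserve the powers $I^n$ of the fundamental ideal of the Witt ring, and they induce the corestriction on the invariants of degree $n\le3$ [A 75]. By Merkurjev's theorem, $c$ identifies $I^2/I^3$ with $\mathrm{Br}_2$. Put
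$$B(K)=\{\mathrm{cor}_{E/k}(\theta,b):b\in E^*\}\subset\mathrm{Br}_2(k).$$

**Lemma 1.3** (compare [BCM 03]). *Let $h$ and $h'$ have rank $m$.*

(a) *The signed discriminant of $q_h$ is $N_{E/k}(\theta)^m$.*

(b) $c(q_h)-c(q_{h'})=\mathrm{cor}_{E/k}(\theta,\det h\det h')$.

(c) $c(q_h)\in B(K)$.

**Proof.** The form $\varphi_h$ has discriminant $\theta^m$. The class $\varphi_h-\varphi_{h'}\in I^2(E)$ has Clifford invariant $(\theta,\det h\det h')$. This gives (a) and (b).

For (c), replacing $K$ by $K^m$ reduces us to $m=1$. By (b), it is enough to find one $h$ with $c(q_h)=0$. Let $s$ be a skew generator. By Euler's formula there is $a\in E^*$ such that $\mathrm{Tr}(az)$ is the coefficient of $s^{2d-2}$ in $z$, for the basis $1,s^2,\dots,s^{2d-2}$ of $E$. Then $1,s,\dots,s^{d-2}$ span a totally isotropic subspace of $q_{\langle a\rangle}$. So $q_{\langle a\rangle}$ is Witt equivalent to a binary form. After scaling $a$, this binary form represents 1, and its Clifford invariant is zero. ∎

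For $K=k[X]/(f)$ we may take $\theta=(X-X^{-1})^2$, whose norm is $(-1)^df(1)f(-1)$. Hence (D) says that $\mathrm{disc}\,q=N(\theta)^m$, and (D) and (C) are necessary.

## §2. Global fields of arbitrary characteristic

In this section $k$ is a global field, and $q_0$ is the space realized by the unit form $\langle1,\dots,1\rangle$ of rank $m$.

**Theorem 2.1.** *If $q$ has an isometry with module $M$ over every completion of $k$, then it has one over $k$.*

We use the Weil index, which is available in all characteristics [W 64, prop. 3, 4 and 5]. Let $(\psi_v)$ be a non-trivial character of $\mathbf A_k/k$. The index $\gamma_v(q)$ depends only on the function $\psi_v\circ q$ on the underlying locally compact group. It is a character of the Witt group, and it equals $-1$ on the norm form of a quaternion division algebra. For $q$ defined over $k$, we have $\prod_v\gamma_v(q)=1$.

**Proof of th. 2.1.** For each $v$, choose $h_v$ realizing $q$ over $k_v$. By lemma 1.2, $q$ and $q_0$ have the same discriminant over $k_v$. At almost all $v$ both are unimodular, hence isomorphic, and there we take $h_v$ to be the unit form.

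For a place $w$ of $E$ above $v$, put $\epsilon_w=1$ if $\det h_v$ is a norm from $K\otimes_EE_w$, and $\epsilon_w=-1$ otherwise. The character $\psi_v\circ\ell$ is non-trivial on each $E_w$. Moreover, $\varphi_{\langle1,-a\rangle}$ is the norm form of the quaternion algebra $(K/E,a)$. Computing Weil indices over the fields $E_w$ therefore gives
$$\gamma_v(q)=\gamma_v(q_0)\prod_{w\mid v}\epsilon_w .$$
Hence $\prod_w\epsilon_w=1$.

Local hermitian forms are classified by rank, determinant and signature. By weak approximation, choose $a_2,\dots,a_m\in E^*$ whose signs at the real places are those of the last $m-1$ entries of the $h_v$. Since $\prod\epsilon_w=1$, class field theory provides $a_1\in E^*$ such that $h=\langle a_1,\dots,a_m\rangle$ has the determinant of $h_v$, modulo norms, at every $v$. Then $q_h\simeq q$ everywhere locally. The Hasse–Minkowski theorem (see [P 70] in characteristic 2) gives $q_h\simeq q$. ∎

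**Corollary 2.2.** *Suppose that $\mathrm{char}\,k=2$. Then $q$ has an isometry with minimal polynomial $f$ if and only if it has the Arf invariant of $q_0$ and is hyperbolic at each $v$ such that all places of $E$ above $v$ split in $K$.*

**Proof.** At such a place $v$, every $q_h$ is hyperbolic. At any other place, the displayed formula shows that two non-isomorphic spaces are realized. A local field has at most two spaces of given dimension and Arf invariant, so th. 2.1 applies. ∎

## §3. Two-dimensional local fields and monomial forms

Let $R$ be a complete regular local ring of dimension 2 and characteristic 0, with finite residue field of odd characteristic $p$. Let $k$ be its fraction field and $x,y$ regular parameters. Let $k_\wp$ and $k_{\wp'}$ be the completions of $k$ at $\wp=(x)$ and $\wp'=(y)$. All statements below are symmetric in $\wp$ and $\wp'$.

A finite extension $k'$ of $k_\wp$ is complete for a discrete valuation whose residue field is a non-dyadic local field. So it carries a henselian valuation with value group $\mathbf Z^2$ and finite residue field $\kappa$. The group $k'^*/k'^{*2}$ has a basis $u,x',y'$, where $u$ is a root of unity and $x',y'$ lift a basis of the value group. Applying Springer's theorem twice, and using that corestriction commutes with residues, gives the following standard facts.

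**(3.1)** $W(k')$ is free over $W(\kappa)$, with basis $1,x',y',x'y'$. Anisotropic forms have dimension at most 8. The only one of dimension 8 is $\Gamma=\langle\langle u,x',y'\rangle\rangle$, and it is universal. We have $I^3(k')=\{0,\Gamma\}$, and transfers are bijective on $I^3$.

**(3.2)** $\mathrm{Br}_2(k')$ has basis $(u,x'),(u,y'),(x',y')$, and it consists of quaternion classes. The product $k'^*/k'^{*2}\times\mathrm{Br}_2(k')\to I^3(k')$ is a perfect pairing, for which corestriction is adjoint to restriction. If $\theta$ is not a square and $(\theta,b)=0$, then the square class of $b$ lies in the group generated by $\theta$ and $-1$.

A *monomial* is an element of $\bar k^*$ having a power, of exponent prime to $p$, in $x^{\mathbf Z}y^{\mathbf Z}$. Let $\Lambda$ be the group of monomials. A *tame field* is a finite extension $E$ of $k$ contained in $k(\Lambda)$. A quadratic or hermitian form is *monomial* if it can be diagonalized with monomial entries. Let $W^\Lambda(E)\subset W(E)$ be the subring of classes of monomial forms.

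**Lemma 3.3.** *Let $E$ be a tame field.*

(a) *$E_\wp=E\otimes_kk_\wp$ is a field, and each of its square classes contains a monomial of $E$.*

(b) *The map $W^\Lambda(E)\to W(E_\wp)$ is a ring isomorphism.*

(c) *The transfer along an extension of tame fields sends monomial forms to monomial forms.*

**Proof.** (a) For $n$ prime to $p$, comparing value groups and residue fields shows that $k(\mu_n,x^{1/n},y^{1/n})$ keeps its degree over $k_\wp$. Hence $k(\Lambda)$ and $k_\wp$ are linearly disjoint. As a Galois module, $k_\wp(\Lambda)^*$ is the direct product of $\Lambda$ and the principal units of the valuation of rank 2. Taking invariants, $E_\wp^*$ is the product of $\Lambda\cap E$ and its principal units. The latter are squares.

(b) Choose $x',y'$ as above in $\Lambda\cap E$. Let $O$ be generated over $\mathbf Z_p$ by the roots of unity in $\Lambda\cap E$, so that $W(O)=W(\kappa)$. Then $W^\Lambda(E)$ is generated over $W(O)$ by $1,x',y',x'y'$, and we apply (3.1).

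(c) Tame extensions are defectless. By the proof of (a), the extension is therefore an unramified one followed by steps $E(\nu)/E$ of prime degree $l\ne p$, where $\nu^l\in E$ and the monomials of $E(\nu)$ are generated by $\nu$ and $\Lambda\cap E$. In the unramified step, the transfer of a monomial is a monomial multiple of a unimodular form over $O$. In the other steps, the basis $(\nu^i)$ shows that $\mathrm{Tr}\langle\nu^j\rangle$ is a sum of hyperbolic planes and forms $\langle l\mu\rangle$ with $\mu\in\Lambda\cap E$. Finally, units of $O$ are roots of unity modulo squares. ∎

Thus every hermitian form over $k_\wp$, for an algebra that is a product of tame fields, has a monomial lift to $k$. Isomorphisms between monomial forms, or between their transfers, can be tested at $\wp$. So can membership in $I^n$. We also write $\Gamma$ for the monomial lift of $\Gamma$.

## §4. Patching

From now on, $F$ is the function field of a curve over a $p$-adic field, with $p$ odd. Anisotropic forms over $F$, and over its finite extensions, have dimension at most 8 ([PS 10], [HHK 09]). In particular $I^4(F)=0$.

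Let $\mathcal X$ be a regular projective model of $F$ whose reduced closed fibre $X$ has strict normal crossings. We identify the components of $X$ with valuations $v$ of $F$. A *node* is a point lying on two components.

Let $\mathcal P$ be a finite set of closed points containing the nodes and meeting every component. We use the following fields from [HH 10].

- For $P\in\mathcal P$, $F_P$ is the fraction field of $\widehat{\mathcal O}_{\mathcal X,P}$.
- For a component $U$ of $X\setminus\mathcal P$, $F_U$ is the fraction field of the $p$-adic completion of the ring of functions regular along $U$.
- For a branch $\wp$ of $X$ at $P$, $F_\wp$ is the completion of $F_P$ at $\wp$.

If $\wp$ and $U$ lie on the component $v$, then $F_U\subset F_v\subset F_\wp$. We write $F_\xi$ for any of the fields $F_P$, $F_U$. We need the following results.

**(P1)** Base change is a tensor equivalence between vector spaces over $F$ and systems of vector spaces over the $F_\xi$ with gluing isomorphisms over the $F_\wp$ ([HH 10, th. 6.4], [HHK 15, §3]). So quadratic or hermitian forms over the $F_\xi$ that are isomorphic over the $F_\wp$ come from a form over $F$.

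**(P2)** A quadratic form over $F$ of dimension $\ne2$ that is isotropic over every $F_\xi$ is isotropic. A Brauer class that is trivial over every $F_\xi$ is trivial [HHK 09, th. 4.2 and 5.1].

**(P3)** An $F$-variety with an $F_v$-point, for a component $v$, has an $F_U$-point for every sufficiently small non-empty open subset $U$ of that component [HHK 15, prop. 5.8].

**(P4)** The completion of $F$ at any discrete valuation contains one of the $F_\xi$ [HHK 15, prop. 7.4].

Let $K$ be an algebra with involution over $F$, with splitting field $L$. Call $\mathcal X$ *adapted* to $K$ and $q$ if it has a divisor $D\supset X$ with strict normal crossings such that:

- $L/F$ is unramified outside $D$ and tamely ramified along $D$;
- $q$ has a diagonalization whose entries are units outside $D$.

By resolution of singularities, adapted models exist if $[L:F]$ is a power of 2, and in the case of good reduction. At a closed point $P$ of an adapted model, choose parameters $x,y$ such that each component of $D$ through $P$ is defined by $x$ or by $y$. Then $q$ is monomial over $F_P$. By Abhyankar's lemma [GM 71, th. 2.3.2], $K\otimes F_P$ is a product of tame fields.

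**Proposition 4.1.** *Let $\mathcal X$ be adapted, with $\dim q=2dm$ and $\mathrm{disc}\,q=N(\theta)^m$. Suppose that $q$ is realized by a form $h_v$ over $F_v$ for each component $v$, and by a form $h_P$ over $F_P$ for each node $P$. Suppose that $h_P\simeq h_v$ over $F_\wp$ whenever $\wp$ is the branch of $v$ at $P$. Then $q$ is realized over $F$.*

**Proof.** Approximating its diagonal entries, we may assume that each $h_v$ is defined over $F$. By (P3) and a suitable choice of $\mathcal P$, it realizes $q$ over the corresponding $F_U$. A point $P\in\mathcal P$ that is not a node has one branch $\wp$, and we let $h_P$ be the monomial lift of $h_v\otimes F_\wp$. It realizes $q$ by lemma 3.3.

By (P1), these forms come from a form $h$ over $F$. The anisotropic part of $q\perp-q_h$ is hyperbolic over every $F_\xi$, so by (P2) it has dimension 0 or 2. Its discriminant is trivial, so it is zero. ∎

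At a node $P$ with branches $\wp,\wp'$, consider forms $h,h'$ over $K\otimes F_P$ that realize the same space. Say that they are *joined* if this space is also realized by a form that is isomorphic to $h$ over $F_\wp$ and to $h'$ over $F_{\wp'}$. Applying this notion to the monomial lifts of the $h_v$ gives the following.

**Corollary 4.2.** *Suppose that, at every node of an adapted model, any two monomial forms realizing $q$ are joined. Then* (L) *and* (D) *imply that $q$ is realized over $F$.*

## §5. Small degree and good reduction

**Theorem 5.1.** *Suppose that $\deg f\le4$, or that $f$ has good reduction. Then $q$ has an isometry with minimal polynomial $f$ if and only if* (L) *and* (D) *hold.*

In both cases an adapted model exists. We fix a node $P$, put $k=F_P$, and write $K,E$ for $K\otimes k,E\otimes k$.

**Lemma 5.2.** *If $d=2$, two forms of rank one that realize the same space are joined.*

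**Proof.** Let $(V,q)$ be this space. A skew generator of $K$ gives two skew-adjoint endomorphisms $s,s'$ of $V$ with the same separable characteristic polynomial. Their Pfaffians agree up to sign. After conjugating $s'$ by a reflection if necessary, they agree.

Identify $\mathfrak{so}(q)$ with the pure quaternions in the even Clifford algebra $C_0(q)$, which is a quaternion algebra over its centre $Z$. The square of $s$ in $C_0(q)$ is an element $z\in Z$. Its two coordinates are fixed non-zero multiples of $\mathrm{tr}(s\circ s)$ and of the Pfaffian. If $s$ has eigenvalues $\pm\alpha,\pm\beta$, the geometric components of $z$ are non-zero multiples of $(\alpha\pm\beta)^2$, so $z\in Z^*$.

Thus $s$ and $s'$ lie on the smooth affine quadric over $Z$ formed by the pure quaternions of square $z$. This quadric has a rational point, so it satisfies weak approximation. Choose a point $s''$ on it that is close to $s$ at $\wp$ and to $s'$ at $\wp'$. It has the same characteristic polynomial as $s$, so it defines a hermitian form of rank one realizing $q$. The value of this form on a fixed vector, cyclic for $s$ and $s'$, varies continuously with $s''$. Since the squares are open, this form joins the two given ones. ∎

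**Proof of th. 5.1.** Let $h,h'$ be monomial forms realizing $q$ over $k$. By cor. 4.2, it suffices to join them. We index the factors of $K$ by $i$.

*Degree at most 4.* If $d=1$, then $h\simeq h'$. Let $d=2$. By (3.1) and lemma 3.3, the anisotropic part of $h_i\perp-h'_i$ has rank 0, 2 or 4. Rank 4 means that $\varphi_{h_i}-\varphi_{h_i'}=\Gamma$.

Suppose that rank 4 does not occur. Then $h\simeq h_0\perp g$ and $h'\simeq h_0\perp g'$, with $g,g'$ of rank one. By Witt cancellation and lemma 5.2, $g$ and $g'$ are joined, and hence so are $h$ and $h'$.

Suppose that rank 4 occurs. The transfer of $\Gamma$ is non-zero and $q_h\simeq q_{h'}$. Hence $E=k\times k$, and the difference is $\Gamma$ on both factors. Splitting off a common summand, we may assume that $m=2$.

The forms $\rho_i=\varphi_{h_i}$ are then anisotropic of dimension 4 and lie in $I^2$, so $c(\rho_i)\neq0$. A group is not the union of two proper subgroups. So by (3.2) there is a monomial $\lambda\in k^*$ with $\langle\langle\lambda\rangle\rangle\rho_i=\Gamma$ for $i=1,2$. Therefore $h'\simeq\lambda h$, and $\lambda q\simeq q$.

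By (3.1) and (3.2), the monomial form $q\in I^2$ is Witt equivalent to a scalar multiple of a Pfister form $\pi$. The similarity factors of $q$ are thus the non-zero values of $\pi$. Approximating vectors, we find such a value $\lambda''$ that is close to 1 at $\wp$ and to $\lambda$ at $\wp'$. Then $\lambda''h$ joins $h$ and $h'$.

*Good reduction.* All the fields occurring in $K$ are unramified over $k$. The split factors carry only one form of each rank and contribute hyperbolic spaces, so we ignore them. On the other factors the roots of unity in $\Lambda$ are norms. Hence $h_i$ and $h_i'$ can be diagonalized with entries $a_{ij},a'_{ij}\in\{1,x,y,xy\}$.

Let $u\in k$ be a non-square root of unity. Take $\theta_i$ to be a root of unity as well. The transfer of $\langle\langle\theta_i\rangle\rangle$ is then unimodular, of even dimension and non-trivial discriminant, so it is Witt equivalent to $\langle\langle u\rangle\rangle$. Consequently, for any entries $a_{ij}\in k^*$, the realized space is Witt equivalent to $\langle\langle u\rangle\rangle\otimes\langle a_{ij}\rangle_{i,j}$.

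It follows that $(a_{ij})$ and $(a'_{ij})$ are the values on two orthogonal bases of one hermitian space over $k(\sqrt u)$. Choose a basis close to the first at $\wp$ and to the second at $\wp'$, and apply the Gram–Schmidt process. The resulting values $a''_{ij}\in k^*$ are the entries of a form joining $h$ and $h'$. ∎

## §6. Multiplicity at least 3

**Theorem 6.1.** *Suppose that $m\ge3$. Then $q$ has an isometry with minimal polynomial $f$ if and only if* (L), (D) *and* (C) *hold.*

The point is that no further obstruction arises in $I^3$. We need one lemma for the components and one for the nodes.

**Lemma 6.2.** *Let $k=F_v$ for a component $v$. Let $K$ be an algebra with involution over $k$ whose splitting field has degree a power of 2. If $\eta\in I^3(k)$ is the class of some $q_h$, then $\eta$ is the transfer of an element of $\langle\langle\theta\rangle\rangle I^2(E)$.*

**Proof.** Let $\kappa$ and $\kappa_i$ be the residue fields of $k$ and of the factors $E_i$. They are global function fields. Hence the residue identifies $I^3(k)$ with $I^2(\kappa)=\mathrm{Br}_2(\kappa)$, and likewise for $E_i$. The transfer becomes $\mathrm{cor}:\mathrm{Br}_2(\kappa_i)\to\mathrm{Br}_2(\kappa)$, which is onto by class field theory. If some $\theta_i$ has odd valuation, then $\langle\langle\theta_i\rangle\rangle I^2(E_i)=I^3(E_i)$, and we are done.

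Otherwise, take each $\theta_i$ to be a unit of the maximal unramified subextension of $E_i/k$, and transfer to this subextension first. By the projection formula, the second residue form of $\eta$ has the shape
$$\sum_i\mathrm{Tr}_{\kappa_i/\kappa}\big(\langle\langle\bar\theta_i\rangle\rangle\psi_i\big),$$
where $\psi_i$ is a quadratic form over $\kappa_i$. Apply lemma 1.3 (c) to the algebra $\prod_i\kappa_i[\sqrt{\bar\theta_i}]^{\dim\psi_i}$. It shows that the Clifford invariant of this residue form is $\sum_i\mathrm{cor}(\bar\theta_i,\bar b_i)$ for some units $b_i\in E_i$. If $\pi_i$ is a uniformizer of $E_i$, then $\sum_i\mathrm{Tr}\langle\langle\theta_i,b_i,\pi_i\rangle\rangle$ has the same residue as $\eta$, and so equals $\eta$. ∎

**Lemma 6.3.** *In the setting of §3, let $K_i=E_i(\sqrt{\theta_i})$, $i=1,2$, be quadratic extensions of tame fields. There exist classes $\varphi_i\in\langle\langle\theta_i\rangle\rangle I^2(E_i)$ that have the same transfer in $W(k)$, are zero at $\wp$, and are non-zero at $\wp'$.*

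**Proof.** We may take the $\theta_i$ to be monomials. Let $L/k$ be a tame Galois extension containing $K_1$, $K_2$ and $\sqrt{-1}$. Choose $\sigma_i\in\mathrm{Gal}(L/E_i)$ moving $\sqrt{\theta_i}$. Let $k'$ be the field fixed by $\sigma_1$ and $\sigma_2$, and put $E_i'=k'E_i$. Then $\theta_i$ is not a square in $E_i'$.

The group $\mathrm{Gal}(L_\wp/k'_\wp)$ is generated by two elements. So at most four of the eight square classes of $k'_\wp$ become trivial in $L_\wp$. By the duality (3.2), some $\omega_L\in\mathrm{Br}_2(L_\wp)$ has non-zero corestriction $\omega\in\mathrm{Br}_2(k'_\wp)$.

The corestriction of $\omega_L$ to $E'_{i,\wp}$ is orthogonal to $\theta_i$ and to $-1$, since both are squares in $L$. The annihilator of the group of classes $(\theta_i,b)$ is $\{z:(\theta_i,z)=0\}$, which lies in the span of $\theta_i$ and $-1$. So this corestriction equals $(\theta_i,b_i)$ for a monomial $b_i\in E'_i$.

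The monomial classes
$$\chi_i=\mathrm{Tr}_{E_i'/k'}\langle\langle\theta_i,b_i\rangle\rangle\in I^2(k')$$
both have invariant $\omega$ at $\wp$. By lemma 3.3, $\chi_1-\chi_2\in\{0,\Gamma\}$, and $\chi_1\notin I^3(k'_{\wp'})$.

The form $\Gamma$ is universal at both branches. By approximation and (3.2), it has a value $\lambda\in k'^*$ that is a square at $\wp$ and satisfies $\langle\langle\lambda\rangle\rangle\chi_1\ne0$ at $\wp'$. As $\langle\langle\lambda\rangle\rangle\Gamma=0$, we have $\langle\langle\lambda\rangle\rangle\chi_1=\langle\langle\lambda\rangle\rangle\chi_2$.

Put $\varphi_i=\mathrm{Tr}_{E_i'/E_i}\langle\langle\theta_i,b_i,\lambda\rangle\rangle$. These classes vanish at $\wp$. Their common transfer is $\mathrm{Tr}_{k'/k}(\langle\langle\lambda\rangle\rangle\chi_1)$, which is non-zero at $\wp'$ by (3.1). ∎

**Proposition 6.4.** *Suppose that $\eta\in I^3(F)$ is the class of some $q_h$ over every completion. Then $\eta$ is the class of $q_h$ for a hermitian form $h$ of even rank over $K$.*

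**Proof.** Let $F'\subset L$ be the field fixed by a Sylow 2-subgroup of $\mathrm{Gal}(L/F)$. Since $[F':F]$ is odd and $I^4(F)=0$, we have $\mathrm{Tr}_{F'/F}(\eta_{F'})=\eta$. A form of even rank over $K\otimes F'$ transfers to one of even rank over $K$. So we may replace $F$ by $F'$. Now $K$ is an algebra with involution, and $[L:F]$ is a power of 2.

Choose a model adapted to $K$ and to a form representing $\eta$. For each component $v$, lemma 6.2 gives a form $h_v$ with $q_{h_v}=\eta$ in $W(F_v)$ and with $\varphi_{h_v}\in I^3$. We may take its rank to be even.

Let $P$ be a node, with branches $\wp,\wp'$ on components $v,v'$. For each non-split factor $i$ of $K\otimes F_P$, let $\epsilon_i\in\mathbf Z/2$ be the class of $\varphi_{h_v}$ in $I^3(E_{i,\wp})$. Define $\epsilon_i'$ in the same way from $h_{v'}$ and $\wp'$. Since $\eta$ is monomial, it vanishes at $\wp$ exactly when it vanishes at $\wp'$. By (3.1), this gives $\sum\epsilon_i=\sum\epsilon_i'$.

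The monomial lift of $h_v\otimes F_\wp$ has transfer $\eta$, and it has invariants $\epsilon_i$ at both branches. Group the indices with $\epsilon_i\ne\epsilon_i'$ into pairs. For each pair, add the classes $\varphi_1$ and $-\varphi_2$ of lemma 6.3 on the two factors. We obtain a hermitian Witt class $h_P$ of even rank with transfer $\eta$. It agrees with $h_v$ at $\wp$ and with $h_{v'}$ at $\wp'$.

After adding hyperbolic planes, all the $h_v$ and $h_P$ have the same even rank. Prop. 4.1 completes the proof. ∎

**Proof of th. 6.1.** Assume (L), (D) and (C). By lemma 1.3, there is a form $h$ of rank $m$ such that $q_h$ has the discriminant and the Clifford invariant of $q$. Then $q-q_h\in I^3(F)$. By (L) and prop. 6.4, this class equals $q_g$ for some $g$ of even rank.

The anisotropic part $h_0$ of $h\perp g$ has rank at most 4, because $\varphi_{h_0}$ is anisotropic over $E$. This rank is congruent to $m$ modulo 2, and $m\ge3$, so it is at most $m$. Adding hyperbolic planes to $h_0$ gives a form of rank $m$ that realizes $q$. ∎

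## §7. Counterexamples

The next theorem completes the proof of Theorem B.

**Theorem 7.1.** *Let $F$ be as in §4, and let $d\ge3$.*

(a) *For every $m\geq 1$, there exist an irreducible $f$ of degree $2d$ and a space $q$ of dimension $2dm$ satisfying* (L) *and* (D), *such that $q$ has no isometry with minimal polynomial $f$.*

(b) *If $m\le2$, there is such a pair that also satisfies* (C).

We treat the two cases together. Choose a closed point $P$ of a model as in §4, lying on a single component $v$, such that $-1$ is a square in its residue field $\kappa$. Let $A=\mathcal O_{\mathcal X,P}$. Choose regular parameters $x,y$ with $x$ defining $v$, and put $t=x/y$ and $\wp=(x)$.

Let $u\in A^*$ be a non-square in $\kappa$. Choose $e\in A$ with $e(P)=1$ such that the image of $ue$ in the global field $\kappa(v)$ is not a norm from $\kappa(v)(\sqrt{\bar u})$. It suffices to give this image odd order at an inert place other than $P$. Set
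$$\begin{array}{llll}
\text{case (a):}& a=x,&\theta_1=ue(1-t),&\theta_2=a;\\
\text{case (b):}& a=xy,&\theta_1=ue,&\theta_2=a(1-t^2\sqrt u).
\end{array}$$
Let $K_0$ be the algebra with involution defined by
$$E_0=F\times F(\sqrt u)\times F^{d-3},\qquad\theta=(\theta_1,\theta_2,1,\dots,1).$$
We write elements of $E_0$ as pairs, with the other coordinates equal to 1. Let $\hat A$ be the $x$-adic completion of $A$. Its fraction field $\Omega$ is contained in both $F_P$ and $F_v$.

**Lemma 7.2.** *There is an irreducible symmetric $f$ of degree $2d$ such that $K=F[X]/(f)$ and $K_0$ are isomorphic over $\Omega$ as algebras with involution.*

**Proof.** Scaling a skew generator, write $K_0=F[Y]/(G_0)$, with $G_0\in A[Y]$ monic, even, and of discriminant $\Delta\ne0$. Choose a non-constant function $s\in xA$, and let $v_0$ be a pole of $s$ on the curve. Choose $\pi\in A$ with $v_0(\pi)\equiv1\pmod{2d}$. Put
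$$G=\frac{G_0+\Delta^2s^N(Y^{2d}-\pi)}{1+\Delta^2s^N}.$$
For large $N$, the polynomial $G$ is $v_0$-adically close to $Y^{2d}-\pi$, so it is irreducible by Krasner's lemma.

We have $G\equiv G_0\pmod{x\Delta^2}$. In the ring $S=\hat A[Y]/(G_0)$, the element $G_0'(Y)$ divides $\Delta$. By Hensel's lemma, $G$ has a unique root in $Y+xG_0'(Y)S$. This root is skew by uniqueness, and it generates $S$ by Nakayama's lemma. So $K=F[Y]/(G)$ is isomorphic to $K_0$ over $\Omega$. Take $f$ to be the minimal polynomial of $(1+Y)/(1-Y)\in K$. ∎

For forms $g,h$ of rank $m$ over $K\otimes k$, where $k\supset\Omega$, define
$$\beta(g,h)=(\theta_1,\det g_1\det h_1)\in\mathrm{Br}_2(k),$$
where the subscript 1 denotes the first factor. Suppose that $q_g\simeq q_h$, and that $\theta_2/a$ is a square in $k(\sqrt u)$. Then lemma 1.3 (b) and the projection formula give
$$\beta(g,h)=(a,n)=(ua,n)\quad\text{for some norm } n \text{ from } k(\sqrt u).\tag{$*$}$$

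**Lemma 7.3.** *If $q_g\simeq q_h$ over $F_v$, then $\beta(g,h)$ is unramified at $v$.*

**Proof.** Since $v(t)>0$, formula $(*)$ applies. As $v(a)=1$ and $F_v(\sqrt u)$ is unramified, the residue of $\beta(g,h)$ is a norm from $\kappa(v)(\sqrt{\bar u})$. By the definition of $\beta$, this residue is the class of 1 or of $\overline{ue}$. The latter is not a norm. ∎

Consider the forms of rank $m$
$$h^0=\langle(1,\sqrt u),1,\dots,1\rangle,\qquad h^1=\langle(a,u),1,\dots,1\rangle .$$
Over $F_\wp$, the elements $\theta_1$ and $\theta_2$ have the square classes of $u$ and $a$. There $\mathrm{Tr}\langle\sqrt u\rangle$ is hyperbolic, and $\mathrm{Tr}\langle u\rangle\simeq\langle\langle u\rangle\rangle$. So the first entries of $h^0$ and $h^1$ contribute the Witt classes
$$\langle\langle u\rangle\rangle\qquad\text{and}\qquad a\langle\langle u\rangle\rangle+\langle\langle a,u\rangle\rangle=\langle\langle u\rangle\rangle .$$
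Hence $q_{h^0}\simeq q_{h^1}$ over $F_\wp$, while $\beta(h^0,h^1)=(u,a)$ is ramified at $\wp$.

**Lemma 7.4.** *There is a form $h$ over $K\otimes F_P$, isomorphic to $h^0$ over $F_\wp$, with the following property: whenever $q_g\simeq q_h$ over $F_P$, the class $\beta(g,h)$ vanishes over $F_\wp$.*

**Proof.** Blow up $P$. The valuation $w$ of the exceptional curve has uniformizer $y$ and residue field $\kappa(t)$. The new node $Q$ has parameters $t,y$, and $F_P\subset F_Q\subset F_\wp$.

Suppose that $q_g\simeq q_h$ over $F_P$, and put $\beta=\beta(g,h)$. We first show that $\beta$ equals $0$ or $(u,a)$ over $F_Q$. There $\theta_1$ has the square class of $u$, and $(*)$ applies. At a height one prime of $\widehat{\mathcal O}_Q$ other than $(t)$ and $(y)$, the residue of $\beta$ therefore lies in
$$\{1,\bar u\}\cap\{1,\bar a\}\cap\{1,\overline{ua}\}=\{1\}.$$
At $(t)$ and $(y)$ it lies in $\{1,\bar u\}$. By purity and $\mathrm{Br}(\widehat{\mathcal O}_Q)=0$, we get $\beta=(u,z)$ with $z\in\{1,t,y,ty\}$. Since $\beta$ is split by $F_Q(\sqrt a)$, (3.2) shows that $z$ is 1 or $a$ modulo squares. It remains to exclude $(u,a)$.

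*Case* (a). Take $h=h^0$. We have $w(a)=1$, and $\theta_1$ has residue $u(1-t)$ at $w$. This is not a norm from $\kappa(\sqrt u)(t)$, because the place $t=1$ is inert. As in lemma 7.3, $\beta$ is unramified at $w$. But $(u,a)$ is ramified at the prime $(y)$ of $\widehat{\mathcal O}_Q$.

*Case* (b). Here $K_0$ is unramified at $w$. Over $\kappa(t)$, rank one forms on its first and second factors have transfers of discriminants $u$ and $\delta=1-ut^4$ respectively. These square classes are independent.

By Chebotarev's theorem, choose two places of $\kappa(t)$ at which $t$ and $\delta$ are units: a place $z_1$ at which $\delta$ is a square and $u$ is not, and a place $z_2$ at which $u$ is a square and $\delta$ is not. At $z_1$ the first factor is non-split and the second is split. At $z_2$ the first factor is split, and the second is non-split at exactly one of the two places above $z_2$.

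Choose forms $h_1,h_2$ of rank $m$ with unit entries over the first two factors, completed at $w$. If $m=2$, require that the transfer of the reduction $\bar h_i$ be non-hyperbolic at $z_i$. By weak approximation, there is a form $h$ over $K\otimes F_P$ that is isomorphic to $h^0$ at $\wp$ and has components $h_1$ and $yh_2$ at $w$.

At $w$, write $g_i=g_i'\perp yg_i''$, where $g_i'$ and $g_i''$ have unit entries. Comparing residue forms in $q_g\simeq q_h$ gives the following equalities in $W(\kappa(t))$:
$$q_{\bar g_1'}+q_{\bar g_2'}=q_{\bar h_1},\qquad q_{\bar g_1''}+q_{\bar g_2''}=q_{\bar h_2}.$$
The discriminants show that $g_2'$ and $g_1''$ have even rank. We claim that both are zero. This is clear if $m=1$, so let $m=2$.

- If $g_1''$ had rank 2, then $g_1'=0$, and $q_{\bar h_1}=q_{\bar g_2'}$ would be hyperbolic at $z_1$.
- If $g_2'$ had rank 2, then $g_2''=0$, and $q_{\bar h_2}=q_{\bar g_1''}$ would be hyperbolic at $z_2$.

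This proves the claim. The first equality now gives $g_1\simeq h_1$ at $w$, so $\beta$ vanishes over the completion at $w$. But $(u,a)=(u,t)$ is non-zero over the completion of $F_Q$ at $(y)$. ∎

**Proof of th. 7.1.** Let $h$ be as in lemma 7.4. By approximation, choose a form $h'$ over $K$ that is isomorphic to $h^1$ over $F_v$. Take a set $\mathcal P$ containing $P$. The only branch at $P$ is $\wp$, and $q_h\simeq q_{h'}$ over $F_\wp$. By (P1), we can glue $q_h$ over $F_P$ to $q_{h'}$ over all the other $F_\xi$, using the identity on the other branches. Let $q$ be the resulting space over $F$.

Condition (L) holds by (P4). For (D), the determinant lines of $q_h$ and $q_{h'}$ are isometric over $F_P$. Such an isometry agrees with the gluing map at $\wp$ up to sign, and we may change its sign. Hence $\det q=\det q_{h'}$ by (P1).

Suppose that a form $g$ realizes $q$ over $F$. Over $F_\wp$, the class $\beta(g,h)$ is zero by lemma 7.4, and $\beta(g,h')$ is unramified by lemma 7.3. Their sum is $\beta(h^0,h^1)=(u,a)$, which is ramified. This contradiction shows that $q$ has no isometry with minimal polynomial $f$.

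It remains to check (C) in case (b). Let $\nu=(a,\sqrt u)\in(E\otimes F_P)^*$. Over $F_P$ we have
$$\mathrm{cor}(\theta,\nu)=(u,a)+(a,-u)+\mathrm{cor}(1-t^2\sqrt u,\sqrt u)=0,$$
because $-1$ is a square and the last symbol vanishes by the Steinberg relation.

The element $b_P=\nu\det h\det h'$ is a norm over $F_\wp$. So we may glue the hermitian form $\langle b_P\rangle$ over $F_P$ to $\langle1\rangle$ over the other $F_\xi$. This gives a form $\langle b\rangle$ with $b\in E^*$. By lemma 1.3 (b), the equality
$$c(q)-c(q_{h'})=\mathrm{cor}_{E/F}(\theta,b)$$
holds over every $F_\xi$, hence over $F$ by (P2). Since $c(q_{h'})\in B(K)$, condition (C) holds. ∎
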